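\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
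\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Lat}{\text{\textup{C$^*$-Lat}}}
\newcommand{\Cmax}{C^*_{\max}}

\begin{document}

\title{Cubes in the lattice of C*-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the lattice of C*-covers of an operator algebra contains the Boolean cube $\{0,1\}^n$, then it contains the solid cube $[0,1]^n$, and that every solid cube is itself a lattice of C*-covers. The case $n=1$ implies the dichotomy of Humeniuk, Ramsey and Scherer. It follows that the lattice is a point, is isomorphic to $[0,1]$, or has an antichain of cardinality continuum, which settles their question on totally ordered lattices. We also prove that, under the singular cardinal hypothesis, their dichotomy is the only restriction on the number of C*-covers, and we construct a commutative non-selfadjoint operator algebra with a one point lattice.
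\end{abstract}

\maketitle

\section{Introduction}

Once an operator algebra generates two different C*-algebras, how many more must it generate, and how are they arranged? Can they lie along a single line? If two of them are incomparable, must there be a continuum of mutually incomparable ones?

A \textit{C*-cover} of an operator algebra $A$ is a completely isometric homomorphism of $A$ into a C*-algebra that is generated by its range. One cover dominates another if it maps onto it by a $*$-homomorphism respecting the two copies of $A$. The equivalence classes form a complete lattice $\Lat(A)$, see \cite{Hamidi, Thompson, HumRam}. The strongest general result that we know about its shape is the dichotomy of Humeniuk, Ramsey and Scherer \cite[Theorems 5.4 and 5.6]{HRS}, which also appears in \cite{Scherer}: the lattice has either one element or at least $\cc=2^{\aleph_0}$ elements, and at most $\cc$ when $A$ is separable.

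Our main result, proved in Section \ref{S:cubes}, exhibits this dichotomy as the one-dimensional case of a statement about the order.
\vskip 6pt
\noindent{\bf Theorem \ref{thm:cubes}.} \textit{Let $A$ be an operator algebra and $n$ a cardinal. If $\{0,1\}^n$ embeds in $\Lat(A)$ as a partially ordered set, then $[0,1]^n$ embeds in $\Lat(A)$ as a sublattice.}
\vskip 6pt
In Section \ref{S:chain} we show that the conclusion cannot be enlarged for any $n$.
\vskip 6pt
\noindent{\bf Theorem \ref{thm:example}.} \textit{For every cardinal $n$ there is an operator algebra, separable if $n$ is countable, whose lattice of C*-covers is isomorphic to $[0,1]^n$.}
\vskip 6pt
Question 5.8 of \cite{HRS} asks whether a lattice of C*-covers with more than one element must fail to be totally ordered. The answer is therefore no. There is, however, exactly one exceptional lattice.
\vskip 6pt
\noindent{\bf Corollary \ref{cor:trichotomy}.} \textit{The lattice of C*-covers of an operator algebra is a point, is isomorphic to $[0,1]$, or contains $[0,1]^2$ as a sublattice. In the last case it has an antichain of cardinality $\cc$.}
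\vskip 6pt
The proof in \cite{HRS} scales the off-diagonal entries of a maximal dilation, an idea going back to Katsnelson \cite{Kats}. This joins any cover to the maximal one by a path. Such paths are not enough for Theorem \ref{thm:cubes}, since the paths through two incomparable covers could merge. For instance, they do not exclude the lattice obtained by adding a top element to $\{0,1\}\times[0,1)$, which has no antichain with three elements. The main work is the following result of Section \ref{S:gaps}. It strengthens the observation, made in the introduction of \cite{HRS}, that the lattice is not totally ordered if the C*-envelope has an immediate successor.
\vskip 6pt
\noindent{\bf Theorem \ref{thm:gap}.} \textit{If some element of $\Lat(A)$ has an immediate successor, then the power set of $\bbN$ embeds in $\Lat(A)$ as a sublattice.}
\vskip 6pt
In Section \ref{S:card} we return to cardinality, now without separability.
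\vskip 6pt
\noindent{\bf Theorem \ref{thm:card}.} \textit{Let $\kappa\ge\cc$ be a cardinal with $\mu^{\aleph_0}\le\kappa$ for all $\mu<\kappa$. Then there is an operator algebra $A$ with $|\Lat(A)|=\kappa$.}
\vskip 6pt
Under the singular cardinal hypothesis, and in particular under GCH, this covers every $\kappa\ge\cc$. We do not decide the cardinals that can be left over when that hypothesis fails. Finally, Section \ref{S:comm} answers Question 3.13 of \cite{HRS} with a commutative non-selfadjoint operator algebra that has only one C*-cover.

\section{Background}\label{S:background}

Operator algebras are assumed to be unital. Remark \ref{rem:nonunital} explains why this loses nothing. Ideals are closed and two-sided, and a sublattice is a subset closed under binary joins and meets.

\subsection{C*-covers and supports}

Fix an operator algebra $A$, viewed inside its maximal C*-cover $B=\Cmax(A)$. By a \textit{representation} we mean a unital completely contractive homomorphism of $A$ into some $\B(H)$. It extends uniquely to a $*$-representation of $B$, denoted by the same letter, and this extension property characterizes $B$ among the C*-covers. An ideal $J\subseteq B$ is a \textit{boundary ideal} if $B\to B/J$ is completely isometric on $A$. The largest one is the \textit{Shilov ideal} $I$.

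For $b\in B$ and $z\in\Prim B$ put $\|b\|_z=\|b+z\|$. This is lower semicontinuous in $z$. For a closed set $F\subseteq \Prim B$ put $\|b\|_F=\sup_{z\in F}\|b\|_z$. Then $z\in F$ if and only if $\|b\|_z\le\|b\|_F$ for all $b$. The \textit{support} of a representation $\pi$ is the closed set
\[
\supp\pi=\{z\in\Prim B \mid \ker\pi\subseteq z\},
\]
so that $\|\pi(b)\|=\|b\|_{\supp\pi}$. The closure of a point $y$ in $\Prim B$ is written $\bar y$. We will work in the open set
\[
X=\{z\in\Prim B\mid I\not\subseteq z\}\cong\Prim I .
\]
Write $\F(Z)$ for the lattice of closed subsets of a space $Z$.

\begin{proposition}[{\cite[Theorem 3.3]{Thompson}, \cite[Proposition 2.3]{HRS}}]\label{prop:dictionary}
The map $J\mapsto B/J$ is an order anti-isomorphism from the ideals of $I$ onto $\Lat(A)$. Hence $\Lat(A)\cong\F(X)$.
\end{proposition}

\begin{lemma}\label{lem:discrete}
If $X$ has a discrete subspace $\{x_i\mid i\in\Lambda\}$, then $\Lat(A)$ has an interval isomorphic to a product $\prod_{i\in\Lambda}L_i$, where each $L_i$ is an interval of $\Lat(A)$ with at least two elements. In particular, the power set of $\Lambda$ embeds in $\Lat(A)$ as a sublattice.
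\end{lemma}

\begin{proof}
Let $Z$ be the closure of the subspace in $X$. Choose a relatively open set $Z_i\subseteq Z$ containing $x_i$ and no other $x_j$. For $i\ne j$ the relatively open set $Z_i\cap Z_j$ misses a dense subset of $Z$, so it is empty. Thus the closed sets between $Z\setminus\bigcup_iZ_i$ and $Z$ form a lattice isomorphic to $\prod_i\F(Z_i)$, and $\F(Z_i)$ is isomorphic to the interval between $Z\setminus Z_i$ and $Z$.
\end{proof}

\subsection{Nearby representations}

Let $\Pol\subseteq B$ be the dense $*$-algebra generated by $A$. For each $b\in\Pol$ fix an expression $b=\sum_j c_{j,1}\cdots c_{j,m_j}$ with letters in $A\cup A^*$, and put
\[
\deg b=\max_j m_j,\qquad C_b=\sum_j2^{m_j}\|c_{j,1}\|\cdots\|c_{j,m_j}\|.
\]
Suppose that operators $T(c),T'(c)$ on a Banach space are given for $c\in A\cup A^*$, with $\|T'(c)\|\le\|c\|$ and $\|T(c)-T'(c)\|\le\eps\|c\|$, where $\eps\le1$. Substituting them into the fixed expression defines $T(b)$ and $T'(b)$, and
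\begin{equation}\label{eq:lipschitz}
\|T(b)-T'(b)\|\le C_b\,\eps .
\end{equation}

Call closed sets $F,G\subseteq\Prim B$ \textit{$\eps$-close} if $\big|\|b\|_F-\|b\|_G\big|\le C_b\,\eps$ for all selfadjoint $b\in\Pol$. If $F_k$ is $\eps_k$-close to $F$ and $\eps_k\to0$, then $\|b\|_{F_k}\to\|b\|_F$ for all $b\in B$, by the C*-identity and density. For representations on the same space, $\|\pi-\pi'\|$ denotes the norm of $\pi-\pi'$ as a linear map on $A$. By \eqref{eq:lipschitz}, the supports are $\eps$-close whenever $\|\pi-\pi'\|\le\eps\le1$.

\subsection{Triangular projections}

A projection $P$ is \textit{triangular} for a representation $\sigma$ if the range of $P$ or of $P^\perp$ is invariant for $\sigma(A)$. The compression of $\sigma|_A$ to the range of $P$ is then a representation $\sigma_P$. On $B$, it is in general not the compression of $\sigma$. The \textit{coupling} of $P$ is
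\[
\gamma(\sigma,P)=\sup\{\|P^\perp\sigma(c)P\| \mid c\in A\cup A^*,\ \|c\|\le1\}=\gamma(\sigma,P^\perp)\le 1.
\]
For $a\in A$ let $\delta(a)=P\sigma(a)P^\perp+P^\perp\sigma(a)P$. One of the two terms vanishes identically, and $\|\delta\|=\gamma(\sigma,P)$. As in \cite[Lemma 5.1]{HRS}, define
\[
\sigma^t=\sigma-(1-t)\delta,\qquad 0\le t\le1 .
\]
This is multiplicative by triangularity, and it is a convex combination of $\sigma$ and its conjugate by $2P-1$, so it is a representation. We have $\sigma^0=\sigma_P\oplus\sigma_{P^\perp}$, $\sigma^1=\sigma$, $(\sigma^s)^t=\sigma^{st}$ and $\|\sigma^s-\sigma^t\|\le|s-t|\,\gamma(\sigma,P)$.

The existence of maximal dilations \cite{DriMcc} and Sarason's lemma \cite{Sarason} give the following.

\begin{proposition}\label{prop:dilation}
For every representation $\rho$ there are a representation $\sigma$ with $\sigma(I)=0$ and projections $P_1\le P_2$ with $\sigma(A)$-invariant ranges such that $\rho|_A$ is the compression of $\sigma|_A$ to the range of $P_2-P_1$.
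\end{proposition}

We will also need to turn points of a support into direct summands.

\begin{lemma}\label{lem:enlarge}
Let $P\in\B(H)$ be triangular for $\sigma$, possibly $P=1$, and let $y\in\supp\sigma_P$. There is a faithful unital $*$-representation $\Theta$ of $\B(H)$ such that $(\Theta\sigma)_{\Theta(P)}$ has a direct summand with support $\bar y$.
\end{lemma}

\begin{proof}
Take a pure state of $B$ whose GNS representation has kernel $y$. It factors through $\sigma_P(B)\subseteq P\B(H)P$, so it extends to a state of $\B(H)$ with value $1$ at $P$. Let $\Theta$ be the direct sum of the identity representation and the GNS representation of the extension. On the range of $\Theta(P)$ we have $(\Theta\sigma)_{\Theta(P)}=\Theta\circ\sigma_P$, first on $A$ and hence on $B$. The GNS vector generates the required summand.
\end{proof}

Applying $\Theta$ to all the operators under discussion changes no norm, support, coupling or algebraic relation. We call this \textit{enlarging} and omit $\Theta$ from the notation.

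\section{Immediate successors in the C*-cover lattice}\label{S:gaps}

An immediate successor gives a point $y\in X$ that is isolated in $\bar y$. We will show that, if $X$ has no infinite discrete subspace, then such a point cannot be removed from the support of a representation by dilating. This is absurd, since maximal dilations annihilate $I$. The hypothesis on $X$ enters only through the first lemma.

\begin{lemma}\label{lem:robust}
Assume that $X$ has no infinite discrete subspace. Let $F,F_1,F_2,\dots$ be closed subsets of $\Prim B$ with $\|b\|_{F_k}\to\|b\|_F$ for all $b\in B$. If $y\in X$ is an isolated point of $F$, then $y\in F_k$ for all large $k$.
\end{lemma}

\begin{proof}
We make two observations. First, an open set that meets $F$ meets $F_k$ for all large $k$, because the corresponding ideal has an element $b$ with $\|b\|_F>0$. Second, every $z\notin F$ has an open neighbourhood that misses $F_k$ for all large $k$. Indeed, take $b$ with $\|b\|_F=0$ and $\|b\|_z=1$, and use $\{w\mid\|b\|_w>1/2\}$.

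If the lemma fails, we may assume that $y\notin F_k$ for every $k$. Let $V\subseteq X$ be open with $V\cap F=\{y\}$. We choose indices $k_j$, points $z_j$ and open sets $U_j$ recursively. The open set
\[
V_j=V\setminus(F_{k_1}\cup\dots\cup F_{k_{j-1}})
\]
contains $y$. So there is $k_j$ such that $F_{k_j}$ misses $U_1,\dots,U_{j-1}$ and contains a point $z_j\in V_j$. As $z_j\neq y$, we have $z_j\notin F$, and we let $U_j$ be a neighbourhood of $z_j$ as in the second observation. Now $U_j\cap V_j$ contains $z_j$ and no other $z_i$. Thus $\{z_j\mid j\ge1\}$ is an infinite discrete subspace of $X$, a contradiction.
\end{proof}

The next lemma moves a direct summand of $\sigma^t$ into $\sigma$. The similarity between these two representations is badly conditioned for small $t$, and it is important that the estimates do not suffer from this.

\begin{lemma}\label{lem:transfer}
Let $P$ be triangular for $\sigma$, let $0<t\le1$, and put $\eta=(1-t^2)\gamma(\sigma,P)$. If $\rho$ is a direct summand of $\sigma^t$, then there is a triangular projection $Q$ for $\sigma$ such that $\gamma(\sigma,Q)\le\eta$ and $\sigma_Q$ is unitarily equivalent to a representation $\rho'$ with $\|\rho'-\rho\|\le2\eta$.
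\end{lemma}

\begin{proof}
Replacing $P$ by $P^\perp$ if necessary, assume that the range of $P$ is invariant. Put $S=P+tP^\perp$. For $a\in A$,
\[
\sigma(a)S=S\sigma^t(a),\qquad \sigma^t(a)S=S\sigma^{t^2}(a),\qquad \delta(a)S=t\delta(a).
\]
Let $V$ be the inclusion of the reducing subspace on which $\rho$ acts, and let $SV=Uq$ be the polar decomposition. Then $U$ is an isometry and $t\le q\le1$. The first two identities give
\[
\sigma(a)U=U\,q\rho(a)q^{-1},\qquad U^*\sigma^{t^2}(a)=q^{-1}\rho(a)q\,U^* .
\]
So the range of $Q=UU^*$ is invariant for $\sigma(A)$, and $\sigma_Q$ is unitarily equivalent to $\rho'=q\rho q^{-1}$. Moreover $Q\sigma^{t^2}(a)Q^\perp=0$. Since $\sigma-\sigma^{t^2}=(1-t^2)\delta$, we get $\gamma(\sigma,Q)\le\eta$.

Let $\|a\|\le1$ and set
\[
D=\rho'(a)-q^{-1}\rho(a)q=(1-t^2)U^*\delta(a)U,\qquad E=\rho(a)-q^{-1}\rho(a)q .
\]
Then $\|D\|\le\eta$. Also $Dq=t(1-t^2)U^*\delta(a)V$, so $\|Dq\|\le t\eta$. A direct computation shows that $qE+Eq=Dq$, and therefore
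\[
\|E\|=\Big\|\int_0^\infty e^{-sq}\,Dq\,e^{-sq}\,ds\Big\|\le\frac{t\eta}{2t}=\frac\eta2 .
\]
Hence $\|\rho'(a)-\rho(a)\|=\|D-E\|\le2\eta$.
\end{proof}

The third lemma concerns a long sequence of compressions, each of which is coupled only to its predecessor. No orthogonality between them is assumed.

\begin{lemma}\label{lem:zigzag}
Let $F,G\subseteq\Prim B$ be nonempty closed sets and $0\le\eps\le1$. Suppose that for every $n$ there are a representation $\sigma$ on a space $H$ with $\supp\sigma\subseteq G$, and triangular projections $P_0,\dots,P_n$, such that
\begin{enumerate}
\item $\supp\sigma_{P_k}=F$ and $\gamma(\sigma,P_k)\le\eps$ for $0\le k\le n$,
\item $P_k^\perp\sigma(c)P_kH\subseteq P_{k-1}H$ for $1\le k\le n$ and $c\in A\cup A^*$.
\end{enumerate}
Then $G$ contains a closed set that is $\eps$-close to $F$.
\end{lemma}

\begin{proof}
Fix $n$. Let $Y$ be the external $\ell^1$-direct sum of $P_0H,\dots,P_nH$, and let $\Sigma:Y\to H$ be the contraction that adds the coordinates. For $c\in A\cup A^*$ let $T'(c)=\bigoplus_k\sigma_{P_k}(c)$. Let $T(c)$ be $T'(c)$ plus the operator that maps the $k$th summand to the $(k-1)$st by $P_k^\perp\sigma(c)P_k$ for $k\ge1$, and annihilates the $0$th summand. By (1) and \eqref{eq:lipschitz},
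\[
\|T(b)\|\le\|b\|_F+C_b\,\eps\qquad(b\in\Pol).
\]
We have $\sigma(c)\Sigma=\Sigma T(c)$ on vectors whose $0$th coordinate vanishes. So if $\xi$ lies in the last summand, this intertwining relation can be applied along any word of length at most $n$. For a unit vector $\xi\in P_nH$ and $b,v\in\Pol$ we obtain
\begin{equation}\label{eq:growth}
\|\sigma(b^mv)\xi\|\le(\|b\|_F+C_b\,\eps)^m(\|v\|+C_v)\quad\text{whenever } m\deg b+\deg v\le n .
\end{equation}

Now fix a selfadjoint $b_0\in\Pol$. For each $n\ge1$ choose a unit vector $\xi_n\in P_nH$ with $|\langle\sigma_{P_n}(b_0)\xi_n,\xi_n\rangle|\ge\|b_0\|_F-1/n$. Since $\|\sigma-\sigma_{P_n}\oplus\sigma_{P_n^\perp}\|\le\eps$, the state $\omega_n=\langle\sigma(\cdot)\xi_n,\xi_n\rangle$ of $B$ satisfies
\[
|\omega_n(b_0)|\ge\|b_0\|_F-C_{b_0}\eps-1/n .
\]
Let $\omega$ be a weak* cluster point of $(\omega_n)$, with GNS representation $\pi_\omega$ and cyclic vector $\Omega$. Then $\supp\pi_\omega\subseteq G$ and $\|\pi_\omega(b_0)\|\ge\|b_0\|_F-C_{b_0}\eps$. By \eqref{eq:growth},
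\[
\|\pi_\omega(b)^m\pi_\omega(v)\Omega\|\le(\|b\|_F+C_b\,\eps)^m(\|v\|+C_v)
\]
for all $b,v\in\Pol$ and all $m$. The vectors $\pi_\omega(v)\Omega$ are dense, so for selfadjoint $b\in\Pol$ the spectral theorem gives $\|\pi_\omega(b)\|\le\|b\|_F+C_b\,\eps$. The support of the direct sum of the representations $\pi_\omega$, one for each $b_0$, is the required set.
\end{proof}

We combine the three lemmas by minimizing the coupling.

\begin{proposition}\label{prop:small}
Assume that $X$ has no infinite discrete subspace and that $y\in X$ is isolated in $\bar y$. There is $\eps_0\in(0,1]$ such that
\begin{enumerate}
\item every closed set that is $\eps_0$-close to $\bar y$ contains $y$,
\item if $R$ is triangular for $\pi$, $y\in\supp\pi_R$ and $\gamma(\pi,R)\le\eps_0/2$, then $y\in\supp\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:robust} provides $\eps_0$ satisfying (1). Suppose that (2) fails for $(\pi,R)$, and put $G=\supp\pi$, so that $y\notin G$. Call a pair $(\sigma,P)$ \textit{admissible} if $\supp\sigma\subseteq G$, $P$ is triangular for $\sigma$, and $y\in\supp\sigma_P$. Let $\eps\le\eps_0/2$ be the infimum of the couplings of admissible pairs.

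\textit{Step 1: the infimum is attained and positive.} Take admissible pairs $(\sigma_k,P_k)$ on spaces $H_k$ whose couplings tend to $\eps$. We may assume that the ranges of the $P_k$ are all invariant or all coinvariant. Represent $\prod_k\B(H_k)/\bigoplus_k\B(H_k)$ faithfully and unitally, and let $\sigma$ and $P$ be the images of $(\sigma_k)_k$ and $(P_k)_k$. Norms in this quotient are upper limits. Thus $\|\sigma(b)\|\le\|b\|_G$ and $\|\sigma_P(b)\|\ge\|b\|_y$ for $b\in B$, and $\gamma(\sigma,P)\le\eps$. So the infimum is attained. If $\eps=0$, then $\sigma_P$ is a direct summand of $\sigma$, and $y\in G$. Hence $\eps>0$.

\textit{Step 2: shrinking the projection.} Call an admissible pair $(\sigma,P)$ \textit{tight} if $\gamma(\sigma,P)=\eps$ and $\supp\sigma_P=\bar y$. Let $(\sigma,P)$ be any admissible pair with coupling $\eps$. After enlarging, Lemma \ref{lem:enlarge} gives a projection $Q\le P$ that reduces $\sigma_P$, with $\supp\sigma_Q=\bar y$. Then
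\begin{equation}\label{eq:shrink}
Q^\perp\sigma(c)Q=P^\perp\sigma(c)PQ\qquad(c\in A\cup A^*).
\end{equation}
So $Q$ is triangular for $\sigma$ with coupling at most $\eps$, and $(\sigma,Q)$ is tight.

\textit{Step 3: if $(\sigma,P)$ is tight, then $(\sigma,P^\perp)$ is admissible.} Otherwise $y\notin\supp\sigma_{P^\perp}$, so $y$ is an isolated point of
\[
\supp\sigma^0=\bar y\cup\supp\sigma_{P^\perp}.
\]
By Lemma \ref{lem:robust}, $y\in\supp\sigma^t$ for some $t\in(0,1)$. After enlarging, $\sigma^t$ has a direct summand with support $\bar y$. Lemma \ref{lem:transfer} yields a triangular projection $Q$ for $\sigma$ such that $\gamma(\sigma,Q)\le(1-t^2)\eps$ and $\supp\sigma_Q$ is $2\eps$-close to $\bar y$. By (1), the pair $(\sigma,Q)$ is admissible. This contradicts the definition of $\eps$.

\textit{Step 4: iteration.} By Steps 1 and 2 there is a tight pair $(\sigma,P_0)$. Given a tight pair $(\sigma,P_{k-1})$, Step 3 shows that $(\sigma,P_{k-1}^\perp)$ is admissible with coupling $\eps$. After enlarging, Step 2 gives a tight pair $(\sigma,P_k)$ with $P_k\le P_{k-1}^\perp$, and \eqref{eq:shrink} reads
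\[
P_k^\perp\sigma(c)P_k=P_{k-1}\sigma(c)P_k .
\]
Enlarging preserves the relations already obtained, so we can take any finite number of steps. By Lemma \ref{lem:zigzag}, $G$ contains a closed set that is $\eps$-close to $\bar y$. Then $y\in G$ by (1), a contradiction.
\end{proof}

\begin{theorem}\label{thm:gap}
If some element of $\Lat(A)$ has an immediate successor, then $X$ has an infinite discrete subspace. In particular, the power set of $\bbN$ embeds in $\Lat(A)$ as a sublattice.
\end{theorem}

\begin{proof}
Let $F'$ be an immediate successor of $F$ in $\F(X)$. For every $z\in F'\setminus F$ we have $F\cup(\bar z\cap X)=F'$, so all such points have the same closure. As $\Prim B$ is a $T_0$ space, $F'\setminus F$ is a single point $y$. The open set $X\setminus F$ shows that $y$ is isolated in $\bar y$.

Suppose that $X$ has no infinite discrete subspace, and take $\eps_0$ from Proposition \ref{prop:small}. We claim that, for every triangular projection $P$ of a representation $\sigma$,
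\begin{equation}\label{eq:persist}
y\in\supp\sigma_P\quad\Longrightarrow\quad y\in\supp\sigma .
\end{equation}
The set of $t\in[0,1]$ with $y\in\supp\sigma^t$ contains $0$. It is closed, because $t\mapsto\|\sigma^t(b)\|$ is continuous for each $b\in B$. Let $s$ be its maximum. Since $(\sigma^t)_P=\sigma_P$ and $\gamma(\sigma^t,P)\le t$, Proposition \ref{prop:small}(2) gives $s>0$.

If $s<1$, choose $s'\in(s,1]$ with $1-(s/s')^2\le\eps_0/2$. After enlarging, $\sigma^s=(\sigma^{s'})^{s/s'}$ has a direct summand with support $\bar y$. By Lemma \ref{lem:transfer}, $\sigma^{s'}$ has a triangular projection with coupling at most $\eps_0/2$ whose compression has support $\eps_0$-close to $\bar y$. The two parts of Proposition \ref{prop:small} give $y\in\supp\sigma^{s'}$, contrary to the choice of $s$. This proves \eqref{eq:persist}.

Apply Proposition \ref{prop:dilation} to an irreducible representation of $B$ with kernel $y$. Two applications of \eqref{eq:persist} give first $y\in\supp\sigma_{P_2}$ and then $y\in\supp\sigma$. This is impossible, since $\sigma(I)=0$ and $y\in X$. The last assertion follows from Lemma \ref{lem:discrete}.
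\end{proof}

\section{Cubes in the C*-cover lattice}\label{S:cubes}

We can now prove the main theorem.

\begin{theorem}\label{thm:cubes}
Let $A$ be an operator algebra and $n$ a cardinal. The following are equivalent:
\begin{enumerate}
\item $\{0,1\}^n$ embeds in $\Lat(A)$ as a partially ordered set.
\item $X$ has a discrete subspace of cardinality $n$.
\item $[0,1]^n$ embeds in $\Lat(A)$ as a sublattice.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1). Assume (1), and let $S\mapsto F_S$ be an order embedding of the subsets of $n$ into $\F(X)$. Choose $x_i\in F_{\{i\}}\setminus F_{n\setminus\{i\}}$. The closed set $F_{n\setminus\{i\}}$ contains every $x_j$ with $j\ne i$, which proves (2).

Assume (2). Suppose first that $X$ has an infinite discrete subspace. Then it has one of cardinality $\max(n,\aleph_0)$, so by Lemma \ref{lem:discrete} the power set of $n\times\bbQ$ embeds as a sublattice. The map $(t_i)_i\mapsto\{(i,r)\mid r<t_i\}$ is a lattice embedding of $[0,1]^n$ into this power set.

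Otherwise, by Theorem \ref{thm:gap}, no element of $\Lat(A)$ has an immediate successor. By repeated bisection, each of the $n$ intervals $L_i$ in Lemma \ref{lem:discrete} contains a strictly increasing family $(f_r)$ indexed by the dyadic rationals in $[0,1]$. Then $t\mapsto\bigvee_{r\le t}f_r$ embeds $[0,1]$ in $L_i$. The product of these embeddings gives (3).
\end{proof}

\begin{corollary}\label{cor:trichotomy}
For every operator algebra $A$, exactly one of the following holds:
\begin{enumerate}
\item $\Lat(A)$ is a point.
\item $\Lat(A)$ is isomorphic to $[0,1]$.
\item $\Lat(A)$ contains $[0,1]^2$ as a sublattice, and hence an antichain of cardinality $\cc$.
\end{enumerate}
\end{corollary}

\begin{proof}
Two incomparable elements, with their meet and join, form a copy of $\{0,1\}^2$, and then Theorem \ref{thm:cubes} gives (3). So assume that the lattice is totally ordered and not a point. Identify each cover with the seminorm that it induces on $B$. The order is then the pointwise order.

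We use the path from \cite[Section 5]{HRS}. Apply Proposition \ref{prop:dilation} to a faithful representation $\rho$ of $B$. Follow first $(\sigma_{P_2})^t\oplus\sigma_{P_2^\perp}$, scaled with respect to $P_1$, and then $\sigma^t$, scaled with respect to $P_2$. All these representations compress to $\rho$ on $A$, so they are completely isometric. We obtain covers $p_t$ for $0\le t\le1$, running from the maximal cover to the C*-envelope, with $t\mapsto p_t(b)$ continuous for each $b\in B$.

Let $p<p'$ be covers. The sets $\{t\mid p_t\le p\}$ and $\{t\mid p_t\ge p'\}$ are closed, nonempty and disjoint. So their complement in $[0,1]$ is open and nonempty, and $p<p_r<p'$ for some rational $r$. Thus $\Lat(A)$ is a complete chain in which a fixed countable set has a point strictly between any two elements. By Cantor's characterization of the real line, it is isomorphic to $[0,1]$.
\end{proof}

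For separable algebras there is a matching upper bound. Whenever the Boolean cubes in the lattice have bounded dimension, that dimension determines which lattices embed in it.

\begin{corollary}
Let $A$ be separable, and suppose that $\{0,1\}^n$ embeds in $\Lat(A)$ but $\{0,1\}^{n+1}$ does not, where $n$ is finite. Then each of $\Lat(A)$ and $[0,1]^n$ embeds in the other as a sublattice.
\end{corollary}

\begin{proof}
One embedding is Theorem \ref{thm:cubes}. For the other, order $X$ by $z\le w$ if $z\in\bar w$. Finite antichains are discrete, so every antichain has at most $n$ elements. By Dilworth's theorem \cite{Dilworth}, $X$ is then a union of chains $X_1,\dots,X_n$. The map $F\mapsto(F\cap X_i)_i$ is a lattice embedding of $\F(X)$ into $\prod_i\F(X_i)$. Closed subsets of $X_i$ are downward closed, so $\F(X_i)$ is totally ordered. If $(U_k)_{k\ge1}$ is a countable base of $X$, then $E\mapsto\sum\{2^{-k}\mid U_k\cap E\ne\emptyset\}$ embeds $\F(X_i)$ in $[0,1]$.
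\end{proof}

\section{An example with a totally ordered lattice}\label{S:chain}

All of our examples are built from a square-zero contraction. Let
\[
\E=\{f\in C([0,1],M_2)\mid f(0)\in\bbC1\},\qquad x(h)=\begin{pmatrix}0&\sqrt h\\0&0\end{pmatrix},\qquad N=\bbC1+\bbC x .
\]
Then $\E=C^*(N)$, the element $x^*x+xx^*$ is the central function $h\mapsto h1$, and $\Prim\E=[0,1]$. By polar decomposition, any contraction with square zero is unitarily equivalent to $\left(\begin{smallmatrix}0&k^{1/2}\\0&0\end{smallmatrix}\right)\oplus0$ for a positive contraction $k$. This gives the well-known fact that $\E$ is the universal unital C*-algebra generated by such a contraction. We write $\E_F$ for the ideal of functions vanishing on a closed set $F\subseteq[0,1]$.

\begin{lemma}\label{lem:block}
Let $C$ be a C*-algebra, not necessarily unital.
\begin{enumerate}
\item Every completely contractive homomorphism $C\otimes N\to\B(H)$ extends uniquely to a $*$-homomorphism of $C\otimes\E$.
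\item Evaluation at $h=1$ is completely isometric on $C\otimes N$.
\item Let $\phi(h)=c+dh$ with $c,d\ge0$ and $c+d\le1$. There is a unital $*$-homomorphism $\beta_\phi:\E\to M_2(\E)$ such that $\beta_\phi(N)\subseteq M_2(N)$ and $\beta_\phi^{-1}(M_2(\E_F))=\E_{\phi(F)}$ for all closed $F\subseteq[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction of such a map $\pi$ to $C$ is a $*$-homomorphism. If $(e_\lambda)$ is an approximate unit of $C$, then $\pi(e_\lambda\otimes x)$ converges strongly to a contraction $x'$ that lives on the essential space of $\pi|_C$. It satisfies $(x')^2=0$ and $x'\pi(g)=\pi(g\otimes x)=\pi(g)x'$ for $g\in C$. So $x'$ defines a representation of $\E$ commuting with $\pi(C)$. As $\E$ is nuclear, we obtain the extension. It is unique because $C\otimes N$ generates $C\otimes\E$.

(2) For matrices $g,g'$ over $C$, the norm of $\left(\begin{smallmatrix}g&sg'\\0&g\end{smallmatrix}\right)$ is a convex even function of the real variable $s$.

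(3) We use the Jordan--Wigner formula
\[
x'=\begin{pmatrix}\sqrt d\,x&\sqrt c\,1\\0&-\sqrt d\,x\end{pmatrix}\in M_2(N).
\]
Multiplying out gives $(x')^2=0$ and $x'^*x'+x'x'^*=\phi(x^*x+xx^*)\,1_2$. In particular $x'$ is a contraction, so $x\mapsto x'$ defines $\beta_\phi$. The second identity shows that $\beta_\phi$ followed by evaluation at $h$ has kernel $\E_{\{\phi(h)\}}$.
\end{proof}

C*-algebras with ideal lattice $[0,1]$ were constructed as direct limits by Mortensen \cite{Mortensen}, see also R{\o}rdam \cite{Rordam}. We follow their scheme, with connecting maps chosen to preserve the non-selfadjoint subalgebras.

\begin{theorem}\label{thm:example}
For every cardinal $n$ there is an operator algebra, separable if $n$ is countable, whose lattice of C*-covers is isomorphic to $[0,1]^n$.
\end{theorem}

\begin{proof}
We start with $n=1$. Let $(c_k)$ be a sequence in $[0,1]$ all of whose tails are dense, and put $\phi_k(h)=c_k+(1-c_k)h$. Let $B_k=M_{3^k}(\E)$ and $A_k=M_{3^k}(N)$. Applying $\id\oplus\beta_{\phi_k}:\E\to M_3(\E)$ entrywise gives a unital embedding of $B_k$ in $B_{k+1}$ that carries $A_k$ into $A_{k+1}$. Let $B$ be the direct limit and $A=\overline{\bigcup_kA_k}\subseteq B$. A representation of $A$ extends uniquely from each $A_k$ to $B_k$ by Lemma \ref{lem:block}(1), and uniqueness makes these extensions compatible. So $B=\Cmax(A)$.

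An ideal $J$ of $B$ is determined by the ideals $J\cap B_k=M_{3^k}(\E_{F_k})$. By Lemma \ref{lem:block}(3), the sequences of closed sets that arise are exactly those with
\begin{equation}\label{eq:compatible}
F_k=F_{k+1}\cup\phi_k(F_{k+1}).
\end{equation}
If $J$ is proper, then all $F_k$ are nonempty. Since $\phi_k(h)\ge h$, they have the same minimum $s$. For $m\ge k$ we have $\phi_m(s)\in F_m\subseteq F_k$, and these points are dense in $[s,1]$. Hence $F_k=[s,1]$ for all $k$. Conversely, for each $s\in[0,1]$ this constant sequence satisfies \eqref{eq:compatible}.

Each of these sets contains $1$. By Lemma \ref{lem:block}(2), the quotient map $B\to B/J$ is completely isometric on every $A_k$, and so on $A$. Thus the boundary ideals are precisely the proper ideals, and $\Lat(A)\cong[0,1]$.

For general $n\ge1$, take $\bbC1+\bigoplus_{i\in n}A$ inside $\prod_{i\in n}B$, where $\bigoplus$ is the $c_0$-sum. The units of the summands are mutually orthogonal projections, so every representation extends to $\bbC1+\bigoplus_iB$. A boundary ideal contains none of these units, which forces it to be a sum $\bigoplus_iJ_i$ of proper ideals of $B$. Every such sum is a boundary ideal by the case $n=1$. So the lattice is $[0,1]^n$. For $n=0$ take $\bbC$.
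\end{proof}

In particular, there is a separable operator algebra with more than one C*-cover whose C*-envelope has no immediate successor. The example in \cite[Section 6]{HRS} is non-separable, and a separable one is anticipated there.

\section{The number of C*-covers in the non-separable case}\label{S:card}

We first show that any C*-cover can be made the bottom of the lattice. The construction is a variant of the $c_0$-sum in \cite[Theorem 3.8]{HRS}, which produces a one point lattice.

\begin{proposition}\label{prop:upper}
Let $J$ be a boundary ideal for $A$ in $B=\Cmax(A)$. There is an operator algebra $A'$, separable if $A$ is, whose Shilov ideal is isomorphic to $J$. Hence $\Lat(A')\cong\F(\Prim J)$.
\end{proposition}

\begin{proof}
Let $q:B\to B/J$ be the quotient map, and define
\[
B'=\{(b,(g_k))\in B\oplus\ell^\infty(B/J)\mid g_k\to q(b)\},\qquad A'=\{(b,(g_k))\in B'\mid b\in A\}.
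\]
Then $K=0\oplus c_0(B/J)$ is an ideal of $B'$ contained in $A'$, and $B'=C^*(A')$. Let $\pi$ be a representation of $A'$. The essential space of the $*$-homomorphism $\pi|_K$ reduces $\pi$, and there $\pi$ agrees with the canonical extension of $\pi|_K$ to $B'$. On the complement $\pi$ vanishes on $K$. There it is the first coordinate map followed by the representation $a\mapsto\pi(a,(q(a))_k)$ of $A$, so it also extends to $B'$. Thus $B'=\Cmax(A')$.

A boundary ideal for $A'$ meets $K$ trivially. It therefore annihilates $K$, and so lies in $J\oplus0$. Conversely, $J\oplus0$ is a boundary ideal, since $\|a\|=\|q(a)\|\le\sup_k\|g_k\|$ for every matrix $(a,(g_k))$ over $A'$.
\end{proof}

\begin{remark}\label{rem:nonunital}
Let $A$ be non-unital. By Meyer's theorem \cite{Meyer}, completely contractive and completely isometric homomorphisms of $A$ extend to unitizations with the same property. So $\Cmax(A)$ is an ideal of $\Cmax(A^1)$, and the boundary ideals for $A$ are the boundary ideals for $A^1$ contained in it. By Proposition \ref{prop:upper}, $\Lat(A)$ is the lattice of a unital operator algebra. Our results on the order of the lattice therefore apply to $A$.
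\end{remark}

The idea of the next proof is to stack countably many large blocks, in such a way that every nonempty closed set contains all but finitely many of them.

\begin{theorem}\label{thm:card}
Let $\kappa\ge\cc$ be a cardinal with $\mu^{\aleph_0}\le\kappa$ for all $\mu<\kappa$. Then there is an operator algebra with exactly $\kappa$ C*-covers, up to equivalence.
\end{theorem}

\begin{proof}
We can write $\kappa=\sup_{m\ge1}\kappa_m$ with $\kappa_m=\kappa_m^{\aleph_0}\ge\cc$. Indeed, if $\kappa$ has uncountable cofinality then $\kappa^{\aleph_0}=\kappa$. Otherwise take $\kappa_m=\mu_m^{\aleph_0}$, where the $\mu_m<\kappa$ are infinite with supremum $\kappa$.

\textit{Step 1: the blocks.} By the theorem of Gramsch and Luft \cite{Gramsch, Luft}, the nontrivial ideals of $\B(H)$ correspond to the infinite cardinals not exceeding $\dim H$. So there is a unital C*-algebra $D_m$ with exactly $\kappa_m$ ideals. Choose a Hilbert space $\Hi$ so large that every $C_m=\K(\Hi)\otimes D_m$ has a faithful nondegenerate representation $\lambda_m$ on $\Hi$. Put
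\[
I_m=C_m\otimes\E,\qquad A_m=C_m\otimes N,\qquad Y_m=\Prim C_m,\qquad W_m=\{h\mid |h-\tfrac12|<4^{-m}\}.
\]
Then $\Prim I_m=Y_m\times[0,1]$. Let $J_m\subseteq I_m$ be the ideal corresponding to $Y_m\times W_m$. This space has exactly $\kappa_m$ open subsets. It has at least as many as $Y_m$. It has at most $\kappa_m^{\aleph_0}$, because an open set $O$ is determined by the largest open sets $V\subseteq Y_m$ with $V\times U\subseteq O$, as $U$ runs through a countable base of $W_m$.

\textit{Step 2: stacking the blocks.} For fixed $m$, let $(\phi_j)_j$ list the maps
\[
h\mapsto\tfrac12+\tfrac12(h-u),\qquad u\in\bbQ,\quad |u-\tfrac12|\le\tfrac12\,4^{-m},
\]
each one infinitely often. They satisfy the hypothesis of Lemma \ref{lem:block}(3), and $\phi_j^{-1}(W_{m+1})\subseteq W_m$. Identify $\Hi$ with $\bigoplus_j\Hi\otimes\bbC^2$ and define
\[
\theta_m=\bigoplus_j\lambda_{m+1}\otimes\beta_{\phi_j}:I_{m+1}\to M(\K(\Hi)\otimes\E)\subseteq M(I_m).
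\]
This $*$-homomorphism is nondegenerate, so it extends to $M(I_{m+1})$. Put
\[
\M_m=\{z\in M(I_m)\mid zA_m+A_mz\subseteq A_m\}.
\]
By Lemma \ref{lem:block}(3), $\theta_m(A_{m+1})\subseteq\M_m$ and $\theta_m(J_{m+1})I_m\subseteq J_m$. Using an approximate unit of $C_{m+1}$, we also get $\theta_m(\M_{m+1})\subseteq\M_m$.

Identify $I_m$ with a subalgebra of $\prod_kM(I_k)$ by
\[
b\mapsto\big(\theta_1\cdots\theta_{m-1}(b),\ \dots,\ \theta_{m-1}(b),\ b,\ 0,\ 0,\ \dots\big).
\]
For $k\le m$ we then have $I_kI_m\subseteq I_k$ and $A_kA_m+A_mA_k\subseteq A_k$. Moreover $J_mI_k\subseteq J_{\min(k,m)}$ for all $k$ and $m$. Let $B$, $A$ and $J$ be the closures of $\bbC1+\sum_m I_m$, $\bbC1+\sum_m A_m$ and $\sum_m J_m$. So $A$ is an operator algebra generating $B$, and $J$ is an ideal of $B$. The coordinate maps $p_m:B\to M(I_m)$ satisfy
\begin{equation}\label{eq:coordinates}
p_m(A)\subseteq\M_m,\qquad p_m(J)I_m\subseteq J_m,\qquad (p_m-\theta_mp_{m+1})(B)\subseteq I_m .
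\end{equation}

\textit{Step 3: $B=\Cmax(A)$ and $J$ is a boundary ideal.} Let $\pi$ be a representation of $A$, and let $\pi_m$ be the $*$-homomorphism of $I_m$ extending $\pi|_{A_m}$. Fix $k<m$. The elements $b\in I_m$ such that
\[
\pi_m(b)\pi_k(b')=\pi_k(bb')\quad\text{and}\quad\pi_k(b')\pi_m(b)=\pi_k(b'b)\qquad\text{for all }b'\in I_k
\]
form a C*-subalgebra. It contains $A_m$, since for $b\in A_m$ the identities hold when $b'\in C_k$, and $C_k$ contains an approximate unit of $I_k$. So it is all of $I_m$. The $\pi_m$ therefore combine to a unital $*$-homomorphism on the algebraic direct sum $\bbC1+\sum_m I_m$. This is an increasing union of C*-algebras, so $\pi$ extends to $B$.

Let $a$ be a matrix over $A$. The norm of $p_m(a)$ is the supremum of the norms of $p_m(a)e$, with $e$ in an approximate unit of $C_m$. These are matrices over $A_m$. By Lemma \ref{lem:block}(2), the norm of $p_m(a)$ is thus preserved by evaluation at $h=1$. Since $1\notin W_m$, this evaluation annihilates $p_m(J)$. So $J$ is a boundary ideal.

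\textit{Step 4: counting.} The ideals $I_1+\dots+I_m$ of $B$ have successive quotients $I_m$. So $\Prim B$ consists of the locally closed sets $Y_m\times[0,1]$ and one character, which vanishes on $J$. An irreducible representation $\rho$ of $I_m$, extended to $M(I_m)$, corresponds to the point $\ker(\rho p_m)$. By \eqref{eq:coordinates},
\[
\Prim J=\bigcup_mY_m\times W_m .
\]

Suppose that $\rho$ lies over $(y,h)\in Y_m\times[0,1]$ and that $\rho p_m(b)=0$. By \eqref{eq:coordinates}, $\rho\theta_mp_{m+1}(b)\in\rho(I_m)$. This operator is block diagonal for $\Hi=\bigoplus_j\Hi\otimes\bbC^2$, with every block repeated infinitely often. But the diagonal blocks of an element of $\rho(I_m)$ tend to zero in norm. Hence the operator is zero. As $\lambda_{m+1}$ is faithful, it follows that the closure of $(y,h)$ contains $Y_{m+1}\times\{\phi_j(h)\}$ for every $j$.

Use the coordinate $v=4^m(h-\frac12)$ on the $m$th block, so that $W_m$ becomes $(-1,1)$. We have shown that the closure of a point with coordinate $v$ contains all points of the next block with coordinate in $[2v-1,2v+1]$. After $k$ steps it contains all points with coordinate within $2^k-1$ of $2^kv$. If $|v|<1$, this includes $(-1,1)$ as soon as $2^k(1-|v|)\ge2$. So every nonempty closed subset of $\Prim J$ contains $Y_k\times W_k$ for all large $k$. Therefore
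\[
\kappa=\sup_m\kappa_m\le|\F(\Prim J)|\le1+\sum_m\kappa_1\cdots\kappa_m=\kappa .
\]
Proposition \ref{prop:upper} completes the proof.
\end{proof}

\begin{corollary}
Assume the singular cardinal hypothesis. The cardinalities of lattices of C*-covers are exactly $1$ and the cardinals $\kappa\ge\cc$.
\end{corollary}

\begin{proof}
The hypothesis implies that $\mu^{\aleph_0}\le\max(\cc,\mu^+)$ for every infinite $\mu$, see \cite[Theorem 5.22]{Jech}. Apply Theorem \ref{thm:card} and Corollary \ref{cor:trichotomy}.
\end{proof}

Without this hypothesis, one case remains open.

\begin{question}
Can a lattice of C*-covers have cardinality $\kappa\ge\cc$ when $\mu<\kappa<\mu^{\aleph_0}$ for some $\mu$?
\end{question}

\section{A commutative one point lattice example}\label{S:comm}

The first non-selfadjoint operator algebras with a one point lattice were found in \cite[Section 3]{HRS}. The building block $N$ gives a commutative one. We use a subgraph in which the graph is dense, as in the construction of the Lelek fan \cite{Lelek}. Let $K=[0,1]^{\bbN}$, let $w(k)=\inf_nk_n$ for $k\in K$, and consider the compact set
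\[
\Lambda=\{(k,h)\in K\times[0,1]\mid h\le w(k)\}.
\]
Let $B$ be the quotient of $C(K)\otimes\E$ obtained by restricting functions to $\Lambda$, and let $A$ be the closure of the image of $C(K)\otimes N$.

\begin{theorem}
The operator algebra $A$ is separable, commutative and non-selfadjoint, and $\Lat(A)$ is a point.
\end{theorem}

\begin{proof}
The algebra is clearly separable and commutative. It contains a nonzero nilpotent, the image of $1\otimes x$, so it is not a C*-algebra.

By Lemma \ref{lem:block}(1), a representation of $A$ induces a $*$-representation of $C(K)\otimes\E$. If $(k,h)$ lies in its support, then contractivity on $f\otimes x$ gives
\[
|f(k)|\sqrt h\le\max_{(k',h')\in\Lambda}|f(k')|\sqrt{h'}\qquad(f\in C(K)).
\]
Taking $f(k')=(k'_n+\eps)^{-1/2}$ yields $h\le k_n+\eps$ for all $n$ and all $\eps>0$. So the support lies in $\Lambda$, and $B=\Cmax(A)$.

Suppose that restriction to a closed set $F\subseteq\Lambda$ is isometric on $A$, and let $w(k)>0$. Choose $f_j\in C(K)$ with $0\le f_j\le1=f_j(k)$ and with supports shrinking to $k$. Since $f_j\otimes x$ has norm at least $\sqrt{w(k)}$ on $F$, there are points $(k^j,h^j)\in F$ with $k^j\to k$ and $h^j\ge w(k)$. By compactness, $(k,w(k))\in F$.

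These points are dense in $\Lambda$. Given $(k,h)\in\Lambda$ and $m\ge1$, put $k'_n=\max(k_n,1/m)$ for $n\le m$ and $k'_n=\max(h,1/m)$ for $n>m$. Then $w(k')=\max(h,1/m)>0$, and $(k',w(k'))\to(k,h)$ as $m\to\infty$. Hence $F=\Lambda$, and the Shilov ideal is zero.
\end{proof}

\end{document}
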